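\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HC}{HC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Uniqueness of equilibrium states]{Uniqueness of equilibrium states on transitive sets of $C^{1+\alpha}$ surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $C^{1+\alpha}$ surface diffeomorphism, a H\"older function $\varphi$ and $t\ge0$, we prove that a transitive set carries at most one ergodic equilibrium state of $\varphi-t\log\|Df|_{E^u}\|$ with positive entropy. This contains the uniqueness of SRB measures and of measures of maximal entropy. The range of $t$ is optimal: for every $t<0$ and every finite $r$ we construct a $C^r$ counterexample. The example also answers a question of Buzzi, Crovisier and Sarig on intersections of homoclinic classes.
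\end{abstract}

\maketitle

\section{Introduction}

In this paper we study which equilibrium states of a surface diffeomorphism are forced to be unique by topological transitivity, when only finite smoothness is available. On a transitive, locally maximal hyperbolic set every H\"older potential has a unique equilibrium state (see \cite{bowen}). The main examples are the measure of maximal entropy and, for attractors, the SRB measure.

Without uniform hyperbolicity, F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures \cite{rhrhtu} proved that a transitive $C^{1+\alpha}$ surface diffeomorphism has at most one SRB measure. They obtain topological crossings of invariant manifolds from transitivity, and transverse ones from Sard's theorem. Buzzi, Crovisier and Sarig \cite{bcs} extended this to transitive sets and to all potentials $\varphi-t\log\|Df|_{E^u}\|$, with $\varphi$ H\"older and $t\in\RR$. For $C^\infty$ diffeomorphisms they get uniqueness among ergodic measures of positive entropy. In class $C^r$ their Sard lemma requires the unstable (or stable) dimension of the measures to exceed $1/r$; see \cite[Proposition 6.9]{bcs}. Recently Lin and Tian \cite{lt} removed this threshold for measures of maximal entropy of transitive diffeomorphisms. We remove it for all $\varphi$, all $t\ge0$ and all transitive sets, and we show that it cannot be removed for any $t<0$.

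\subsection{Statement of results}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface $M$. The Lyapunov exponents of an ergodic probability $\mu$ are denoted by $\lambda^-(\mu)\le\lambda^+(\mu)$. Let $\cH$ be the set of non-atomic ergodic measures with $\lambda^-<0<\lambda^+$. By Ruelle's inequality \cite{ruelle}, it contains all ergodic measures of positive entropy. For a H\"older function $\varphi$ and $t\in\RR$ put
$$F_{\varphi,t}(\mu)=h_\mu(f)+\int\varphi\,d\mu-t\lambda^+(\mu).$$
A {\it hyperbolic equilibrium state} for $(\varphi,t)$ is a measure in $\cH$ that maximizes $F_{\varphi,t}$ over $\cH$. Every equilibrium state of $\varphi-t\log\|Df|_{E^u}\|$ in the usual sense that belongs to $\cH$ is of this kind.

A compact invariant set $\Lambda$ is {\it transitive} if, for any open sets $U,V$ meeting $\Lambda$, there are arbitrarily large $m$ with $f^m(U\cap\Lambda)\cap V\ne\emptyset$.

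\begin{theorem}\label{main}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface, $\varphi$ a H\"older function and $t\ge0$. Then each transitive set carries at most one hyperbolic equilibrium state for $(\varphi,t)$.
\end{theorem}

For $\Lambda=M$, the case $(\varphi,t)=(0,1)$ gives the theorem of \cite{rhrhtu}, and the case $(0,0)$ gives that of \cite{lt}.

\begin{corollary}\label{cor}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed surface.
\begin{enumerate}
\item If $f$ is transitive, every H\"older potential has at most one ergodic equilibrium state with positive entropy. If $f$ is topologically mixing, such a state is Bernoulli.
\item If $\mu\ne\nu$ are hyperbolic equilibrium states for $(\varphi,t)$, with $t\ge0$, then $\mu(\supp\nu)=0$.
\end{enumerate}
\end{corollary}

Periodic saddles have to be left out of $\cH$. Indeed, blow up the fixed point of a linear Anosov map of $\mathbb T^2$ with eigenvalues $\lambda>1>\lambda^{-1}$. The result is smooth and transitive, and the exceptional circle contains two saddles, with Jacobians $\lambda^{\pm1}$. Off this circle $\log|\det Df|$ is a coboundary. So Haar measure and one of the saddles are both equilibrium states of this potential.

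The proof of Theorem \ref{main} follows the scheme of Lin and Tian. One connects two rectangles by topological ``passages'', gains entropy by varying the time at which orbits switch from one measure to the other, and controls the losses with the formulas of Kac and Abramov. (Topological crossings were used to produce entropy already in \cite{bw}.) Here the count is weighted, and the passages are built from transitivity on a subset only. The orbits we construct may go through tangencies, where the geometric potential has no regularity. But tangencies can only lower the top exponent, and for $t\ge0$ this works in our favour.

\subsection{Non-uniqueness for negative $t$}

In view of the $C^\infty$ case one would expect Theorem \ref{main} to hold for all real $t$. This is false in every finite smoothness.

\begin{theorem}\label{example}
Let $1\le r<\infty$ and $t_0<0$. There is a $C^r$ diffeomorphism of the sphere with a transitive set containing two disjoint horseshoes $\Lambda_+,\Lambda_-$ of entropy $\log2$, with the following property. For every $t\le t_0$, the maximizers of $h_\mu(f)-t\lambda^+(\mu)$ among all ergodic measures are exactly the measures of maximal entropy of $\Lambda_+$ and of $\Lambda_-$.
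\end{theorem}

In this example, recurrent orbits that come from outside lose almost all the expansion of $\Lambda_\pm$ while they stay nearby. For rational maps, finite exceptional sets cause phase transitions at negative $t$ for a similar reason \cite{ms}. Here the exceptional sets have positive entropy.

Let $\HC(\cO)$ denote the homoclinic class of a hyperbolic periodic orbit $\cO$. The next result answers \cite[Question 2]{bcs} affirmatively for all finite $r$.

\begin{corollary}\label{question}
For every $1\le r<\infty$ there is a $C^r$ surface diffeomorphism with hyperbolic periodic orbits $\cO,\cO'$ that are not homoclinically related, although $\HC(\cO)\cap\HC(\cO')$ has positive topological entropy.
\end{corollary}

The transitive set in Theorem \ref{example} is a proper subset of the sphere. We do not know whether it can be a whole surface.

\section{Preliminaries}\label{prelim}

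In Sections \ref{prelim}, \ref{passages} and \ref{final} we fix $\varphi$, $t\ge0$ and an auxiliary Lipschitz function $\psi$. Birkhoff sums are denoted by $S_n$.

\subsection{Non-uniform hyperbolicity}

We give $\RR^2$ the maximum norm and coordinates $(u,s)$. From Pesin theory we need only the charts and the local invariant manifolds (see \cite{km,bp}).

\begin{theorem}[Pesin]\label{pesin}
Let $\mu\in\cH$. There is $\chi>0$ such that the following holds for all small $\eps>0$. For $x$ in an invariant set of full measure there are a number $\ell(x)\in(0,1]$ and a linear isomorphism $A_x:\RR^2\to T_xM$, both measurable in $x$, such that:
\begin{enumerate}
\item $A_x$ sends the axes to $E^u(x)$ and $E^s(x)$, $\|A_x\|\le1$, $\|A_x^{-1}\|\le1/\ell(x)$, and $\ell(f^{\pm1}x)\ge e^{-\eps}\ell(x)$.
\item $\Psi_x=\exp_x\circ A_x$ embeds $N_x=[-\ell(x),\ell(x)]^2$. The map $f_x=\Psi_{fx}^{-1}\circ f\circ\Psi_x$ is defined on $N_x$, $Df_x(0)=\operatorname{diag}(a_x,b_x)$ with $|a_x|\ge e^\chi$, $|b_x|\le e^{-\chi}$, and
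$$\|Df_x(z)-Df_x(0)\|\le\eps\,(|z|/\ell(x))^\alpha .$$
\item The points of $N_x$ whose forward iterates stay in the boxes $N_{f^ix}$ form a graph $V_x=\{u=v_x(s),\ |s|\le\ell(x)\}$, with $v_x(0)=0$ and $\operatorname{Lip}v_x\le1/10$. Backward iterates give a similar graph $U_x$ over the $u$-axis.
\end{enumerate}
\end{theorem}

Note that $\Psi_x(N_x)$ contains the ball of radius $\ell(x)^2$ about $x$. Put $\theta=e^{-\chi/2}$ and take $\eps$ so small that
$$e^\chi-10\eps\ge\theta^{-1},\qquad e^{-\chi}+10\eps\le\theta\le e^{-2\eps}.$$
Call a vector {\it horizontal} if $|u|\ge|s|$ and {\it vertical} otherwise. Let $z,z'\in N_x$. If $z-z'$ is horizontal, then $f_xz-f_xz'$ is horizontal and at least $\theta^{-1}$ times as long. If $f_xz-f_xz'$ is vertical, then $z-z'$ is vertical and at least $\theta^{-1}$ times as long. Hence two orbits $z_i,z_i'\in N_{f^ix}$, $0\le i\le n$, satisfy
\begin{equation}\label{cone}
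|z_i-z_i'|\le\max\{\theta^i|z_0-z_0'|,\ \theta^{n-i}|z_n-z_n'|\}.
\end{equation}

By the theorems of Lusin and Egorov there is a compact set of positive measure on which $\ell\ge\ell_0>0$, $A_x$ is continuous, and the forward and backward averages of $\psi$ converge uniformly to $\int\psi\,d\mu$. Take $x_0$ in the support of the restriction of $\mu$ to this set, and put
$$\rho=\ell_0^2/20,\qquad R=\Psi_{x_0}([-\rho,\rho]^2).$$
Let $B$ be the part of the compact set lying in a neighborhood of $x_0$ so small that, for $x\in B$, the map $\Psi_x^{-1}\Psi_{x_0}$ and its inverse are $\rho/100$-close to the identity in $C^1([-3\rho,3\rho]^2)$. After removing a null set, $B\subset\supp\mu$ and every point of $B$ returns to $B$ infinitely often in both directions. We call $R$ a {\it regular rectangle} of $\mu$, with {\it block} $B$.

For $x\in B$ let $V(x)=R\cap\Psi_x(V_x)$ and $U(x)=R\cap\Psi_x(U_x)$. In the coordinates of $R$ these arcs are $1/5$-Lipschitz graphs through $x$. The first joins bottom to top, and the second joins left to right.

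\begin{lemma}\label{leaves}
For $x,y\in B$ the arcs $V(x),V(y)$ are equal or disjoint, and $\diam f^nV(x)\to0$ as $n\to+\infty$. The same holds for $U$ and $f^{-1}$. Almost every $x\in B$ is {\em two-sided}: it is accumulated by points of $B$ from both sides of $V(x)$ and from both sides of $U(x)$.
\end{lemma}

\begin{proof}
By \eqref{cone}, $d(f^iz,f^ix)\le2\rho\theta^i$ for $z\in V(x)$ and $i\ge0$. If $V(x)$ meets $V(y)$, then every $z\in V(y)$ satisfies $d(f^iz,f^ix)\le6\rho\theta^i\le\ell(f^ix)^2$, so $z\in V(x)$. By symmetry $V(x)=V(y)$.

Since $\mu$ has no atoms, $\mu(V(x))=\lim\mu(f^nV(x))=0$. Let $O$ belong to a countable base of $M$. The points $x\in B\cap O$ such that no point of $B\cap O$ lies strictly to the right of $V(x)$ all have the same arc $V(x)$, so they form a null set. The left side and the arcs $U$ are treated in the same way.
\end{proof}

\subsection{Strips}

For $x\in B\cap f^{-n}B$ define the {\it strip}
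$$K(x,n)=\{z\in R\cap f^{-n}R:\ f^iz\in\Psi_{f^ix}(N_{f^ix})\text{ for }0\le i\le n\}.$$
It is a compact neighborhood of $x$. If $z\in K(x,n)$ and $z_i=\Psi_{f^ix}^{-1}(f^iz)$, then \eqref{cone} gives
\begin{equation}\label{thin}
d(f^iz,f^ix)\le|z_i|\le2\rho\,\theta^{\min(i,n-i)}.
\end{equation}
We use two versions of the potential, one continuous and one additive:
$$\Phi_n=S_n\varphi-t\log\|Df^n\|,\qquad\phi=\varphi-t\log\|Df|_{E^u}\|.$$

\begin{lemma}\label{distortion}
There is $C$ such that for all strips and all $z\in K(x,n)$,
$$|S_n\psi(z)-S_n\psi(x)|\le C,\qquad|\Phi_n(z)-S_n\phi(x)|\le C.$$
\end{lemma}

\begin{proof}
The sums of $\psi$ and $\varphi$ are controlled by \eqref{thin}. The numbers
$$\eps_i=\|Df_{f^ix}(z_i)-Df_{f^ix}(0)\|\le\eps(\theta e^\eps)^{\alpha\min(i,n-i)}$$
have uniformly bounded sum. The matrix $Df_{f^ix}(z_i)$ has norm at most $|a_{f^ix}|+\eps_i$. It keeps horizontal vectors horizontal and expands them by at least $|a_{f^ix}|-\eps_i$. The charts at $x$ and $f^nx$ are uniformly bi-Lipschitz. So $\|Df^n(z)\|$ and $\|Df^n|_{E^u(x)}\|$ both equal $\prod_{i<n}|a_{f^ix}|$ up to a bounded factor.
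\end{proof}

A {\it crossing} of $R$ is a continuous path in $R$ joining its left and right sides, in either direction. For $x\in B$ and $z=\Psi_x(u,s)\in R$ put $D_x(z)=u-v_x(s)$. Its sign tells on which side of $V(x)$ the point $z$ lies.

\begin{lemma}\label{stretch}
For each $\delta>0$ the following holds for all large $n$ and all $x\in B\cap f^{-n}B$. A path in $R$ on which $D_x$ takes a value $\le-\delta$ and a value $\ge\delta$ has a subpath in $K(x,n)$ that $f^n$ maps to a crossing of $R$.
\end{lemma}

\begin{proof}
Assume $\delta\le\rho$, and for $0\le i\le n$ put
$$\rho_i=\rho e^{-\eps\min(i,n-i)},\quad p_i=\min(\delta\theta^{-i},2\rho_i),\quad q_i=\rho_i\max(2e^{-\eps i},1/2).$$
Let $D_i=u-v_{f^ix}(s)$ and $Q_i=\{|D_i|\le p_i,\ |s|\le q_i\}\subset N_{f^ix}$. A point $z\in Q_i$ has $|z|\le3\rho_i\le6q_i$, so its image has $|s|\le(e^{-\chi}+6\eps)q_i\le q_{i+1}$. Comparing $z$ with the point of $V_{f^ix}$ at the same height, we get
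$$|D_{i+1}(f_{f^ix}z)-a_{f^ix}D_i(z)|\le2\eps|D_i(z)|.$$
As $p_{i+1}\le\theta^{-1}p_i$, a path in $Q_i$ joining the two sides $D_i=\pm p_i$ has a subpath mapped to such a path in $Q_{i+1}$. The given path contains one in $Q_0$. For large $n$ we have $p_n=2\rho$ and $q_n=\rho/2$, so the final path contains a crossing of $R$.
\end{proof}

\section{Passages and equilibrium states}\label{passages}

In this section we prove a criterion for two equilibrium states to coincide. Let $P=\sup_\cH F_{\varphi,t}$, and let $R,R'$ be regular rectangles. A {\it passage of length $n$} from $R$ to $R'$ is a compact set $K\subset R\cap f^{-n}R'$ such that every crossing of $R$ has a subpath in $K$ that $f^n$ maps to a crossing of $R'$. Its {\it weight} is
$$W(K)=\min_K e^{\Phi_n-nP}>0.$$
By Lemma \ref{stretch} with $\delta=\rho/2$, all long enough strips are passages.

If $K'$ is a passage of length $n'$ from $R'$ to $R''$, then $K*K'=K\cap f^{-n}K'$ is a passage of length $n+n'$ from $R$ to $R''$. Norms are submultiplicative and $t\ge0$, so
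\begin{equation}\label{super}
W(K*K')\ge W(K)W(K').
\end{equation}
By a {\it family} we mean a collection of pairwise disjoint passages with the same length, source and target. The compositions of the members of two families form a family.

\begin{lemma}\label{upper}
A family of passages from a regular rectangle to itself has total weight at most $1$.
\end{lemma}

\begin{proof}
It suffices to treat a finite family $K_1,\dots,K_k$, of length $n$. Suppose first that $k\ge2$. Compositions of passages are non-empty. So, by compactness, the restriction of $f^n$ to its maximal invariant set in $\bigcup K_j$ factors onto the full shift on $k$ symbols. Lift the Bernoulli measure with probabilities $p_j$ proportional to $W(K_j)$ to an $f^n$-ergodic measure $\eta_0$, and let $\eta=\frac1n\sum_{i<n}f^i_*\eta_0$. Then
$$nh_\eta(f)\ge-\sum p_j\log p_j>0,\qquad n\lambda^+(\eta)\le\int\log\|Df^n\|\,d\eta_0.$$
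Thus $\eta\in\cH$, and since $t\ge0$,
$$0\ge n(F_{\varphi,t}(\eta)-P)\ge\sum_jp_j\log\frac{W(K_j)}{p_j}=\log\sum_jW(K_j).$$

Now consider a single passage $K$. By recurrence for $\mu\times\mu$, there are $x\ne y$ in $B$ that return to $B$ simultaneously at times $-i$ and $j$, with $i,j$ arbitrarily large. By \eqref{thin}, $K(f^{-i}x,i+j)$ and $K(f^{-i}y,i+j)$ are then disjoint passages. Precede both with $m$ copies of $K$. The first case and \eqref{super} show that $W(K)^m$ is bounded, so $W(K)\le1$.
\end{proof}

For an equilibrium state this bound is attained up to a constant factor.

\begin{proposition}\label{lower}
Let $\mu$ be a hyperbolic equilibrium state with regular rectangle $R$. There are $c>0$ and $q\ge1$ such that, for every large multiple $n$ of $q$, some family $\cF^\mu_n$ of passages of length $n$ from $R$ to $R$ has total weight at least $c$. Moreover $S_n\psi=n\int\psi\,d\mu+o(n)$ uniformly on these passages.
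\end{proposition}

\begin{proof}
For large $m$ let $\cK_m$ be a maximal collection of disjoint strips $K(y,m)$. It is countable, since strips have interior, and its total weight $Z_m$ is at most $1$. If $x\in B\cap f^{-m}B$, then $K(x,m)$ meets some $K(y,m)\in\cK_m$, and therefore
\begin{equation}\label{label}
d(f^ix,f^iy)\le4\rho\,\theta^{\min(i,m-i)}\ \ (0\le i\le m),\qquad|S_m\phi(x)-S_m\phi(y)|\le2C.
\end{equation}
Enumerate $\cK_m$, and label $x$ by the first member $K$ that satisfies \eqref{label}. The label is measurable, and $\log W(K)\ge S_m\phi(x)-mP-3C$.

Fix a large $n$. Let $\tau$ be the first return time of $f^n$ to $B$, let $g=f^{n\tau}$, and let $\mu_B$ be the normalized restriction of $\mu$. The ergodic components of $\mu$ for $f^n$ are cyclically permuted by $f$. So they have the same entropy and give $S_n\phi$ the same integral. The formulas of Kac and Abramov \cite{abramov} then yield $\bar\tau:=\int\tau\,d\mu_B\le1/\mu(B)$ and
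$$h_{\mu_B}(g)+\int S_{n\tau}\phi\,d\mu_B=n\bar\tau\Big(h_\mu(f)+\int\phi\,d\mu\Big)=n\bar\tau P.$$

Let $\xi$ be the partition of $B$ according to $\tau(x)$ and the label of $x$ in $\cK_{n\tau(x)}$. Suppose that $x,x'$ have the same two-sided $\xi$-itinerary under $g$. If $i\in\ZZ$ is at distance $k$ from the nearest return time, then $d(f^ix,f^ix')\le8\rho\theta^k\le\ell(f^ix)^2$. Hence $x'\in V(x)\cap U(x)=\{x\}$. So $\xi$ is a generator and $H_{\mu_B}(\xi)\ge h_{\mu_B}(g)$. By Jensen's inequality,
$$\log\sum_{j\ge1}e^{-j}Z_{jn}\ge H_{\mu_B}(\xi)+\int(S_{n\tau}\phi-n\tau P-3C-\tau)\,d\mu_B\ge-3C-\frac1{\mu(B)}.$$
Write the right side as $\log2c_0$; it does not depend on $n$. Choose $J$ with $\sum_{j>J}e^{-j}\le c_0$. Then $Z_{jn}\ge c_0$ for some $j\le J$. Let $q=J!$, and let $\cF^\mu_{qn}$ consist of all compositions of $q/j$ members of $\cK_{jn}$. Its weight is at least $c=c_0^q$. The estimate on $\psi$ follows from Lemma \ref{distortion} and the uniform convergence on $B$.
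\end{proof}

\begin{theorem}\label{criterion}
Let $\mu,\nu$ be hyperbolic equilibrium states with regular rectangles $R_\mu,R_\nu$. If there are passages $K$ from $R_\mu$ to $R_\nu$ and $K'$ from $R_\nu$ to $R_\mu$, then $\int\psi\,d\mu=\int\psi\,d\nu$.
\end{theorem}

\begin{proof}
Otherwise we may assume $\int\psi\,d\mu=0$ and $\int\psi\,d\nu=1$. Take $c,q$ that work for both measures, and an integer $L$ with $Lc^2W(K)W(K')>1$. For a large multiple $n$ of $q$ consider the families
$$\cF^\mu_{(L+1-i)n}*K*\cF^\nu_{in}*K',\qquad i=1,\dots,L.$$
They all go from $R_\mu$ to itself and have the same length $N$. On the $i$-th one, $S_N\psi=in+o(n)$. So for large $n$ their union is again a family. Its weight exceeds $1$, contradicting Lemma \ref{upper}.
\end{proof}

\section{Example}

Here we prove Theorem \ref{example} and Corollary \ref{question}. The notation of this section is independent of the others.

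Two affine horseshoes will communicate through a gate, whose shape is the graph of a function $G$. We want the unstable curves that pass the gate to become tangent to the stable leaves of the horseshoes. The difficulty is that these curves themselves depend on $G$, so we build $G$ scale by scale. The construction has five steps.

We may assume that $r\ge2$ is an integer. Fix $0<\tau\le1/(10r)$ with $3\tau(1+|t_0|)<|t_0|$, and put $\theta=\tau/200$, $d=\theta^2/10$. For a large number $\lambda$ let
$$\sigma=\lambda^{-101},\quad\delta_k=\lambda^{-(1+\theta)^k},\quad\ell_k=\delta_k^\tau,\quad\beta_k=\delta_k^{1+3\theta},\quad\kappa_k=\delta_k^{1-2\tau}.$$
Since $\delta_k\le1/\lambda$, constants can be absorbed in fixed powers of $\delta_k$, uniformly in $k$, by taking $\lambda$ large. We do this without comment.

\subsection{First Step: a family of maps}

Let $a\in A_0=[1,1.001]$. Let $G$ be a $C^r$ function on $J_0=[-1,1]$ with $|G|\le30/\lambda$ and $G=\pm30/\lambda$ near $\pm1$. The {\it letters} are $e=\pm10,\pm20$. Put $\zeta_{\pm10}=-1$, $\zeta_{\pm20}=1$ and $J_e=[ae-\frac14,ae+\frac14]$.

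Extend $\lambda G$ to a function $g:\RR\to[-30,30]$ which is smooth and odd outside $J_0$, as follows. For $x\ge1$ it equals $30$, then decreases to $-5$ within distance $40/\lambda$ of $10a$, stays at $-5$, increases to $30$ within distance $40/\lambda$ of $20a$, and stays at $30$. In both transitions $g(x)=\zeta_e\lambda(x-ae)$ as long as the value lies in $[-4,29]$. These two pieces and their mirror images are the {\it linear parts}.

Choose smooth functions $\zeta,\vartheta$ on $\RR$ with $|\zeta|\le1$, $|\zeta'|\le10$ and $\vartheta'\ge1/2$. We require $\zeta=\zeta_e$ and $\vartheta(x)=x-ae+e$ on $J_e$, and $\zeta=0$ and $\vartheta(x)=x$ unless $9<|x|<21$. Define
$$f(x,y)=\big(X,\ \vartheta(\bar x)-\zeta(\bar x)X/\lambda\big),\qquad\bar x=x+\sigma\zeta(x)y,\quad X=g(\bar x)-\lambda\sigma y.$$
Near $D=[-40,40]\times[-50,50]$ this is a composition of three orientation preserving embeddings, $(x,y)\mapsto(\bar x,y)\mapsto(X,\bar x)\mapsto f(x,y)$, and $f(D)\subset\operatorname{int}D$. Round the corners of $D$. By the disc theorem \cite{palais}, $f$ extends to a $C^r$ diffeomorphism of the sphere whose inverse is $z\mapsto z/2$ in a coordinate on the complementary disc.

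The two regions $\pm x\ge21$ of $D$ are attracted by two sinks. So are the regions $1\le|x|\le9$, which map into them. So are the points with $9<|x|<21$ and $\bar x$ outside the linear parts, which map into the regions just listed. Hence all invariant measures other than those on the sinks and the source are accounted for by the compact set $K$ of points whose whole orbit stays in $D$ with $x\in J_0\cup\bigcup_eJ_e$. Near points of $K$,
\begin{equation}\label{model}
f(x,y)=\begin{cases}(\zeta_e\lambda(x-ae),\ e+\zeta_e\sigma y)&\text{if }x\in J_e,\\(\lambda(G(x)-\sigma y),\ x)&\text{if }x\in J_0.\end{cases}
\end{equation}
We call $\{x\in J_0\}$ the {\it gate}.

Itineraries map $K$ continuously to the subshift $\Sigma$ on $\{0,\pm10,\pm20\}$ in which letters of opposite signs are never adjacent. This map is onto, because the image of a path in $D$ running across one of the five intervals runs across all the intervals that may follow it. Let $\Lambda_+$ and $\Lambda_-$ be the sets of points of $K$ whose symbols are all positive or all negative. By \eqref{model} their points are determined by their itineraries. They are horseshoes of entropy $\log2$ on which $\lambda^+=\log\lambda$.

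A {\it word} is a finite, possibly empty, string $w=e_1\dots e_p$ of letters of the same sign. Put $n=n(w)=p+1$. In the gate we use the coordinate $\eta=-\sigma y$. If an orbit in $K$ starts at $(x,\eta)$ in the gate, follows $w$, and returns at time $n$ to $(\hat x,\hat\eta)$, then by \eqref{model}
\begin{equation}\label{return}
G(x)+\eta=ac_w+u_w\hat x,\qquad\hat\eta=b_w+v_wx.
\end{equation}
Here $u_w=\pm\lambda^{-n}$ and $v_w=\pm\sigma^n$ depend only on $w$, and
$$c_w=\sum_{i=1}^p\zeta_{e_1}\cdots\zeta_{e_{i-1}}\lambda^{-i}e_i,\qquad b_w=-\sum_{i=1}^p\zeta_{e_{i+1}}\cdots\zeta_{e_p}\sigma^{n-i}e_i .$$
Padding words with zeros and looking at the first different digit gives
\begin{equation}\label{separate}
|c_w-c_{\tilde w}|\ge9\lambda^{-n(w)}\qquad\text{for }\tilde w\ne w.
\end{equation}
The {\it level} of $w$ is the integer $k\ge0$ with $\delta_{k+1}<\lambda^{-n(w)}\le\delta_k$.

The remaining steps prove the following.

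\begin{proposition}\label{drop}
One can choose $a$ and $G$ so that every ergodic measure on $K$ that charges the gate has $0\le\lambda^+\le3\tau\log\lambda$.
\end{proposition}

\subsection{Second Step: zones and plateaus}

A {\it line} is an affine function $\gamma$ on $[-1,1]$, thought of as the curve $\eta=\gamma(x)$. We use the sup norm. A line is {\it $k$-deep} if $\|\gamma-b_w\|\le|v_w|$ for some word $w$ of level at least $k$. Every $0$-deep line has norm at most $22\sigma$.

We shall construct closed intervals of length $\ell_k$, called {\it plateaus of level $k$}. The only plateau of level $0$ is $[-\ell_0/2,\ell_0/2]$, and each plateau of level $k+1$ lies in one of level $k$. We shall also construct {\it zones}. A zone $Z$ of level $k$ consists of a word $w$ of level $k$, an interval $I_Z$ of length $\ell_{k+1}$ inside a plateau of level $k$, and an affine function $g_Z$. In the end $G$ will equal $ac_w+g_Z$ on the relevant part of $I_Z$. The construction will ensure:
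\begin{equation}\label{number}
\#\{\text{zones of level }k\}+\#\{\text{plateaus of level }k+1\}\le\delta_k^{-d}.
\end{equation}

The zone $Z$ {\it accepts} a $0$-deep line $\gamma$ if the slope of $g_Z+\gamma$ is in $[\kappa_k/2,2\kappa_k]$ and the affine map $\psi=\psi_{Z,\gamma}$ defined by
$$(g_Z+\gamma)(\psi(\hat x))=u_w\hat x$$
sends $[-1,1]$ into $I_Z$. In this case put $T_Z\gamma=b_w+v_w\psi$, which is a $k$-deep line; compare \eqref{return}. For accepted lines $\gamma,\tilde\gamma$ the definitions give
\begin{equation}\label{contract}
\begin{gathered}
\delta_k^{3\tau}\le|\psi_{Z,\gamma}'|\le\delta_k^\tau,\qquad
\|\psi_{Z,\gamma}-\psi_{Z,\tilde\gamma}\|\le\delta_k^{-1}\|\gamma-\tilde\gamma\|,\\
\|T_Z\gamma-T_Z\tilde\gamma\|\le\delta_k^{100}\|\gamma-\tilde\gamma\|.
\end{gathered}
\end{equation}

Suppose that the zones of level $<k$ and the plateaus of level $\le k$ have been chosen, subject to \eqref{number}. A {\it $k$-chain} of length $q\ge0$ is a sequence $(x_i,\gamma_i)_{0\le i\le q}$, with $x_i\in[-1,1]$, such that
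$$\gamma_{i+1}=T_{Z_i}\gamma_i,\qquad x_i=\psi_{Z_i,\gamma_i}(x_{i+1}),$$
where each $Z_i$ is a zone of level $<k$ that accepts $\gamma_i$. We define three sets.
\begin{itemize}
\item $\Gamma_k$ is the set of last lines $\gamma_q$ of those $k$-chains for which $\gamma_0$ is $k$-deep or $q\ge2^k$.
\item $E_k$ is the set of first points $x_0$ of those $k$-chains with $\gamma_0\in\Gamma_k$ for which $x_q$ lies in a plateau of level $k$ or $q\ge2^k$.
\item $\Omega_k$ is the set of triples $\omega=(w,\hat x,\gamma)$ with $w$ of level at least $k$, $\hat x\in E_k$ and $\gamma\in\Gamma_k$.
\end{itemize}
These sets decrease with $k$. To see this, cut a $(k+1)$-chain after its last zone of level $k$ (for $\Gamma$) or before its first one (for $E$). None of the sets involves $a$. To a triple we attach the affine function
$$L_\omega(a,x)=ac_w+u_w\hat x-\gamma(x).$$
For $\eta=\gamma(x)$, the first equation in \eqref{return} reads $G(x)=L_\omega(a,x)$.

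\begin{lemma}\label{count}
$\Omega_k$ can be split into at most $\delta_k^{-d}$ classes, such that $|L_\omega-L_{\tilde\omega}|\le\beta_k$ on $A_0\times[-1,1]$ whenever $\omega,\tilde\omega$ are in the same class.
\end{lemma}

\begin{proof}
Let $\eps=\delta_k^{1/40}$, and let $j\le k$ be the least index with $\delta_j\le\eps$. We first split $\Gamma_j\supset\Gamma_k$ and $E_j\supset E_k$.

The {\it size} of a zone of level $i$ is $\delta_i$, and the size of a string of zones is the product of their sizes. By \eqref{number}, $\sum_Z\operatorname{size}(Z)^{2d}\le\sum_i\delta_i^d\le1/2$. So at most $2\eps^{-2d}$ strings have size $>\eps$. These include the empty string and the single zones of level $<j$. Read the zones of a $j$-chain from one end, and stop when the size becomes $\le\eps$ or the chain is exhausted. At most $4\eps^{-4d}$ strings arise in this way. If the string read has size $>\eps$, then it is the whole chain, and its length is less than $2^j$ because $\delta_0^{2^j}\le\delta_j$.

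For $\gamma\in\Gamma_j$, read a defining chain backwards and record the string. If its size is $>\eps$, the chain starts with a $j$-deep line, attached to a word $w$. In that case record also the last $p$ letters of $w$, padded with zeros, where $p\ge0$ is least with $\lambda^{-p-1}\le\eps$. There are at most $5^p\le\eps^{-d}$ choices, and they determine the starting line up to $50\eps^{101}$. By \eqref{contract}, this splits $\Gamma_j$ into at most $4\eps^{-5d}$ sets of diameter at most $\eps^{100}$.

For $x\in E_j$, take a defining chain. Record which of these sets contains $\gamma_0$, and the string read forwards. If its size is $>\eps$, record also the final plateau, for which there are at most $\eps^{-d}$ choices. Along two chains with the same record, \eqref{contract} gives $\|\gamma_i-\tilde\gamma_i\|\le\eps^{100}$ and
$$|x_i-\tilde x_i|\le\operatorname{size}(Z_i)^\tau|x_{i+1}-\tilde x_{i+1}|+\eps^{99}.$$
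As $\ell_j\le\eps^\tau$, this splits $E_j$ into at most $16\eps^{-10d}$ sets of diameter at most $4\eps^\tau=4\delta_k^{5\theta}$.

Finally classify $(w,\hat x,\gamma)\in\Omega_k$ by the sets containing $\hat x$ and $\gamma$, and by the first $p$ letters of $w$, padded with zeros, where now $p$ is least with $\lambda^{-p-1}\le\delta_k^2$. Here $5^p\le\delta_k^{-d/4}$, so there are at most $64\delta_k^{-5d/8}\le\delta_k^{-d}$ classes. Within a class, either the words coincide, or they have at least $p$ letters and share the first $p$. So the functions $L_\omega$ differ by at most $50\delta_k^2+4\delta_k^{1+5\theta}\le\beta_k$.
\end{proof}

\subsection{Third Step: the induction}

At stage $k$ we have the zones of level $<k$, pairwise disjoint plateaus of level $k$, and a compact interval $A_k\subset A_0$ of length at least $\delta_k^\theta$. Each plateau $P$ of level $k$ has two affine functions with $0<L_P^+-L_P^-\le60\delta_k$ on $A_k\times P$. The closed region between their graphs is the {\it box} of $P$. We maintain the following property.
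\begin{itemize}
\item[$(H_k)$] For each $\omega\in\Omega_k$ there is a plateau $P$ of level $k$ with $L_P^-+10\beta_k\le L_\omega\le L_P^+-10\beta_k$ on $A_k\times P$. We say that $\omega$ {\it belongs} to $P$. The graph of $L_\omega$ misses the boxes of all other plateaus of level $k$.
\end{itemize}
For $k=0$ take $L_P^\pm=\pm30/\lambda$. Assume that stage $k$ is done, and write $\delta,\beta,\kappa$ for $\delta_k,\beta_k,\kappa_k$.

\smallskip
\noindent{\it Ordering.} Choose a representative in each class of Lemma \ref{count}. By $(H_k)$, all triples of a class belong to the same plateau. Identify each rectangle $A_k\times P$ affinely with the unit square. The differences $L_\omega-L_{\tilde\omega}$ of representatives belonging to a common plateau become at most $\delta^{-2d}$ affine functions on this square. Comparing areas, we find a point at distance at least $\delta^{3d}$ from the boundary and from the zero lines of the non-constant ones. On the square of side $\delta^{4d}$ centered there, each difference stays between $1/2$ and $3/2$ times its central value. This small square defines an interval $A_{k+1}\subset A_k$, and a subinterval $P'$ of each $P$, with
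$$|A_{k+1}|\ge\delta^{\theta+4d}\ge\delta_{k+1}^\theta,\qquad|P'|=\delta^{\tau+4d}.$$

\noindent{\it Clusters.} Fix $P$; the estimates below hold on $A_{k+1}\times P'$. Order the representatives belonging to $P$ by their central values, and cut the list wherever consecutive values differ by at least $20\beta$. The union of the classes in one piece is a {\it cluster}. If $\omega_-,\omega_+$ are its first and last representatives, put $L^\pm=L_{\omega_\pm}\pm3\beta$. These functions bound the box of the cluster. The boxes of the clusters are disjoint, lie one above another, and are contained in the box of $P$. For every $\omega$ in a cluster,
\begin{equation}\label{margin}
L^-+2\beta\le L_\omega\le L^+-2\beta,\qquad L^+-L^-\le30\delta^{-d}\beta\le h:=\delta^{1+3\theta-2d}.
\end{equation}
Let $(w,\hat x,\gamma)$ and $(\tilde w,\tilde x,\tilde\gamma)$ be in the same cluster. Varying $a$, and then $x$, in \eqref{margin} gives
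\begin{equation}\label{same}
|c_w-c_{\tilde w}|\le\frac{2h}{|A_{k+1}|}<\delta_{k+1},\qquad|\gamma'-\tilde\gamma'|\le\frac{2h}{|P'|}\le\frac\kappa2 .
\end{equation}

\noindent{\it New zones and plateaus.} Assign to the clusters, in increasing order, intervals of length $\ell_{k+1}$ in $P'$. Leave gaps of length at least $\ell_{k+1}$ between them and at both ends. There is room, because $3\delta^{-d}\ell_{k+1}\le|P'|$.

If a cluster contains no word of level $k$, its interval becomes a plateau of level $k+1$, with the functions $L^\pm$. Otherwise, by \eqref{separate} and \eqref{same}, all its triples have the same word $w$, of level $k$. Its interval then becomes the interval $I_Z$ of a zone with word $w$. With $x_Z$ the midpoint of $I_Z$, put
$$g_Z(x)=L_{\omega_-}(a,x)-ac_w+\kappa(x-x_Z).$$
This function does not depend on $a$. The zone accepts the line of each triple $(w,\hat x,\gamma)$ of the cluster. Indeed, the slope condition follows from \eqref{same}. Moreover $|\psi(\hat x)-x_Z|\le2h/\kappa$ and $|\psi'|\le2\delta/\kappa$, so $\psi([-1,1])$ lies within $6\delta^{2\tau}<\ell_{k+1}/2$ of $x_Z$.

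There are no more clusters, over all $P$, than classes. So \eqref{number} holds. Each triple of $\Omega_{k+1}\subset\Omega_k$ is in a cluster that became a plateau. Since $h\le\delta_{k+1}$ and $2\beta\ge10\beta_{k+1}$, property $(H_{k+1})$ follows from \eqref{margin}, $(H_k)$, and the disjointness and nesting of the boxes.

\subsection{Fourth Step: the function $G$}

Fix $a\in\bigcap_kA_k$. Fix also a smooth function $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The {\it interpolation} from $L$ to $\tilde L$ on an interval is $(1-\chi)L+\chi\tilde L$, with $\chi$ rescaled to that interval.

We define smooth functions $G_k$ which, on each plateau $P$ of level $k$, are the interpolation from $L_P^-$ to $L_P^+$. Let $G_0=-30/\lambda$ to the left of the initial plateau and $G_0=30/\lambda$ to its right. To get $G_{k+1}$ we change $G_k$ only in the plateaus $P$ of level $k$, as follows.
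\begin{itemize}
\item To the left of $P'$ use $L_P^-$, and to the right use $L_P^+$.
\item In a gap, interpolate from $L^+$ of the preceding cluster to $L^-$ of the next. The first gap starts with $L_P^-$ and the last ends with $L_P^+$.
\item In a new plateau, interpolate from $L^-$ to $L^+$.
\item In $I_Z$, put $H=ac_w+g_Z$ and use
$$L^-+\beta\varrho\Big(\frac{H-L^-}\beta\Big)-\beta\varrho\Big(\frac{H-L^+}\beta\Big).$$
Here $\varrho$ is a fixed smooth convex function with $\varrho(s)=0$ for $s\le-1$ and $\varrho(s)=s$ for $s\ge1$.
\end{itemize}
The last function lies between $L^-$ and $L^+$, and equals $H$ wherever it is more than $\beta$ away from both. It equals $L^-$ near the left end of $I_Z$ and $L^+$ near the right end, because $\kappa\ell_{k+1}>10h$. So $G_{k+1}$ is smooth, and its graph over $P$ stays in the box of $P$.

On $P$, the $r$-th derivatives of $G_k$ and $G_{k+1}$ are bounded by
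$$C_r\big(\delta_k\ell_{k+1}^{-r}+\beta_k(\kappa_k/\beta_k)^r\big)\le2C_r\delta_k^{1/2},$$
where $C_r$ does not depend on $k$. As $G_{k+1}-G_k$ vanishes near the ends of $P$, it follows that $\|G_{k+1}-G_k\|_{C^r}=O(\delta_k^{1/2})$. Hence $G_k$ converges in $C^r$ to a function $G$ as required in the First Step. Its graph over each plateau lies in the box of that plateau.

\begin{lemma}\label{solve}
Let $\omega=(w,\hat x,\gamma)\in\Omega_k$ and let $x\in[-1,1]$ satisfy $G(x)=L_\omega(a,x)$. If $w$ has level $>k$, then $x$ lies in a plateau of level $k+1$. If $w$ has level $k$, then some zone $Z$ with word $w$ accepts $\gamma$, $x=\psi_{Z,\gamma}(\hat x)$, and $G=ac_w+g_Z$ near $x$.
\end{lemma}

\begin{proof}
Since $|L_\omega|<30/\lambda$, the point $x$ is in the plateau of level $0$. Suppose it is in a plateau $P$ of level $j\le k$. By $(H_j)$, $\omega$ belongs to $P$, hence to one of its clusters. In $P$, to the left of the interval of this cluster we have $G<L_\omega$, and to the right $G>L_\omega$. So $x$ is in that interval. If $w$ has level $>j$, it is a plateau of level $j+1$ and we continue. If $w$ has level $j=k$, it is the interval of a zone, and \eqref{margin} shows that $G=H$ near $x$.
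\end{proof}

\subsection{Fifth Step: Lyapunov exponents}

\begin{proof}[Proof of Proposition \ref{drop}]
Consider an orbit in $K$ that visits the gate infinitely often in both directions. Let $(x_i,\eta_i)_{i\in\ZZ}$ be the visits, and $w_i$ the word between visits $i$ and $i+1$. We claim, for every $k$:
\begin{itemize}
\item[$(C_k)$] For all $i$, $x_i\in E_k$ and some line of $\Gamma_k$ passes through $(x_i,\eta_i)$.
\end{itemize}
By \eqref{return}, the constant line $\eta_i$ is $0$-deep and $|G(x_i)|<30/\lambda$. This gives $(C_0)$.

Assume $(C_k)$, and let $\gamma\in\Gamma_k$ be any line through $(x_i,\eta_i)$. Apply Lemma \ref{solve} to the triple $(w_i,x_{i+1},\gamma)$. If $w_i$ has level $>k$, then $x_i$ is in a plateau of level $k+1$. If $w_i$ has level $j\le k$, the triple is in $\Omega_j$, and we get a zone $Z$ of level $j$ with $x_i=\psi_{Z,\gamma}(x_{i+1})$. The line $T_Z\gamma$ is again in $\Gamma_k$, and it passes through $(x_{i+1},\eta_{i+1})$. So lines can be pushed along the orbit, forming a $(k+1)$-chain, as long as the words have level at most $k$.

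Now go back from visit $i$ until a word of level $>k$ is met, or for $2^{k+1}$ visits. In the first case start with the constant line through the visit following that word; it is $(k+1)$-deep. In the second case start with a line given by $(C_k)$. Pushing forward gives a line of $\Gamma_{k+1}$ through $(x_i,\eta_i)$. Pushing further, until a word of level $>k$ is met or for $2^{k+1}$ visits, shows that $x_i\in E_{k+1}$. This proves $(C_{k+1})$.

Given $N$, take $k$ larger than the levels of $w_0,\dots,w_N$, and push a line of $\Gamma_k$ through $(x_0,\eta_0)$ along the orbit. For $i\le N$ the return map sends the $i$-th line locally into the next one, and acts on the $x$-coordinate as $\psi^{-1}$. By \eqref{contract} it expands this coordinate by a factor in $[1,\lambda^{3\tau n(w_i)}]$. All the lines have slope at most $22$ in the coordinates $(x,y)$. Letting $N\to\infty$ and taking a limit direction, we get a tangent vector that obeys these bounds at all returns.

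So an ergodic measure that charges the gate has an exponent in $[0,3\tau\log\lambda]$. By \eqref{model} the sum of its exponents is $\log(\lambda\sigma)<0$. Hence this exponent is $\lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $t\le t_0$. An ergodic measure on $\Lambda_\pm$ has $F_{0,t}=h_\mu(f)+|t|\log\lambda$. For one on $K$ that charges the gate, Proposition \ref{drop} and Ruelle's inequality give
$$F_{0,t}\le3\tau(1+|t|)\log\lambda<|t|\log\lambda.$$
The sinks and the source have $F_{0,t}\le|t|\log2$. There are no other ergodic measures, so the maximizers are as stated.

The subshift $\Sigma$ is irreducible. Lift its Parry measure to an ergodic measure $\nu$ on $K$. The set $\supp\nu$ is transitive and projects onto $\Sigma$. It contains $\Lambda_+\cup\Lambda_-$, because the points of these sets are determined by their itineraries.
\end{proof}

\begin{proof}[Proof of Corollary \ref{question}]
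The measure $\nu$ has positive entropy. By Katok's theorem (\cite{katok}, see also \cite[Section 2]{bcs}), its support lies in the homoclinic class of a hyperbolic periodic orbit $\cO'$. Let $\cO$ be a fixed point in $\Lambda_+$.

Suppose that a periodic orbit outside $\Lambda_+$ is homoclinically related to $\cO$. Then both lie in a hyperbolic basic set. This set contains periodic orbits outside $\Lambda_+\cup\Lambda_-$ that spend almost all their time near $\cO$, and so have exponent arbitrarily close to $\log\lambda$. This contradicts Proposition \ref{drop}. Hence $\HC(\cO)=\Lambda_+$, whereas $\HC(\cO')\supset\Lambda_+\cup\Lambda_-$. The two orbits are therefore not related, and the intersection of their classes has entropy $\log2$.
\end{proof}

\section{Equilibrium states on transitive sets}\label{final}

We return to the notation of Sections \ref{prelim} and \ref{passages}. To prove Theorem \ref{main} it remains to find the passages needed in Theorem \ref{criterion}.

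\subsection{Measures carried by the same transitive set}

As in \cite{rhrhtu,bcs,lt}, we use a quadrilateral bounded by stable and unstable arcs.

\begin{proposition}\label{connect}
Let $\mu,\nu\in\cH$ be carried by the same transitive set, and suppose $\int\psi\,d\mu\ne\int\psi\,d\nu$. Let $R_\mu,R_\nu$ be regular rectangles, with blocks $B_\mu,B_\nu$. Then there is a passage from $R_\mu$ to $R_\nu$.
\end{proposition}

\begin{proof}
We begin with two remarks. First, no iterate of an arc $V(\cdot)$ of $R_\mu$ meets an arc $V(\cdot)$ of $R_\nu$, since the forward averages of $\psi$ have different limits on them. Backward averages give the same for the arcs $U(\cdot)$.

Second, fix a passage from $R_\mu$ to itself, of length $n_0$. There is $d_0>0$ such that the images of any crossing of $R_\mu$ under $f^i$, $0\le i<n_0$, have diameter at least $d_0$. By repeating the passage, the same holds for all $i\ge0$.

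Take a two-sided point $y\in B_\nu$. In the coordinates of $R_\nu$, let $\Delta\subset\operatorname{int}R_\nu$ be a closed square centered at $y$ with diameter less than $d_0$. By Lemma \ref{leaves} there are two arcs $V(\cdot)$, separating $y$ from the left and from the right side of $\Delta$. There are also six disjoint arcs $U(\cdot)$, three separating $y$ from the top of $\Delta$ and three from the bottom. Let $O\subset\Delta$ be a connected open neighborhood of $y$ that misses these eight arcs. Then $\nu(O)>0$.

Take a two-sided point $x\in B_\mu$. Arcs $V(\cdot)$ and $U(\cdot)$ on both sides of $x$ bound arbitrarily small closed quadrilaterals $Q$ with $x$ in their interior. Choose one inside $\Psi_x([-\rho/2,\rho/2]^2)$ with $\nu(Q)<\nu(O)$. By transitivity there are arbitrarily large $m$ with $f^mQ\cap O\ne\emptyset$. Since $\nu$ is invariant, $O\not\subset f^mQ$. So the closed curve $f^m(\partial Q)$ meets $O$.

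An unstable side of $Q$ joins the two sides of $V(x)$. By Lemma \ref{stretch} and the second remark, $\diam f^m(\partial Q)\ge d_0$ for large $m$. Hence $f^m(\partial Q)$ contains an arc $J\subset\Delta$ from $O$ to $\partial\Delta$.

By the first remark, the images of the unstable sides of $Q$ miss the six arcs $U(\cdot)$. For large $m$, the image of each stable side is too short to meet two of them. So $J$ meets at most two, and it must end on the left or right side of $\Delta$. Its endpoints thus lie on opposite sides of some $V(y')$, $y'\in B_\nu$. The images of the stable sides of $Q$ miss $V(y')$, so the change of side occurs along an unstable piece. We have found $x'\in B_\mu$ and a compact arc $I\subset U(x')\cap Q$ such that $f^mI\subset\operatorname{int}R_\nu$, and $D_{y'}$ has strictly opposite signs at the ends of $f^mI$.

In the chart at $x'$, the arc $I$ is a graph over an interval $[u_1,u_2]$. Say that a path {\it $\delta$-follows} $I$ if it joins $u=u_1$ to $u=u_2$, staying over $[u_1,u_2]$ and within vertical distance $\delta$ of $I$. By continuity, for some $\delta>0$, the map $f^m$ sends each such path to a path in $R_\nu$ on which $D_{y'}$ takes values $\le-\delta$ and $\ge\delta$.

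Choose a large $n$ with $f^{-n}x'\in B_\mu$. Every point of $f^nK(f^{-n}x',n)$ is within vertical distance $2\theta^n<\delta$ of $U_{x'}$. Indeed, its difference with the point of $U_{x'}$ having the same $u$-coordinate is vertical, so it grows by $\theta^{-1}$ at each of $n$ backward steps inside the charts. Since this strip is a passage, every crossing of $R_\mu$ has a subpath whose image under $f^n$ $\delta$-follows $I$. Apply $f^m$, and then Lemma \ref{stretch} with a large return time $n'$ of $y'$ to $B_\nu$. This shows that $R_\mu\cap f^{-(n+m+n')}R_\nu$ is a passage.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a transitive set carries hyperbolic equilibrium states $\mu\ne\nu$. Choose the Lipschitz function $\psi$ so that its integrals for $\mu$ and $\nu$ differ, and then choose regular rectangles. Proposition \ref{connect} gives passages in both directions. This contradicts Theorem \ref{criterion}.
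\end{proof}

To recover the theorem of \cite{rhrhtu}, note that $F_{0,1}\le0$ on $\cH$ by Ruelle's inequality. By the entropy formula \cite{ls}, almost every ergodic component of an SRB measure has $h=\lambda^+>0$. So it is a hyperbolic equilibrium state for $(0,1)$, and Theorem \ref{main} applies.

\begin{proof}[Proof of Corollary \ref{cor}]
The uniqueness in (1) is Theorem \ref{main} with $t=0$ and $\Lambda=M$. Let $f$ be mixing, and let $\mu$ be an ergodic equilibrium state of $\varphi$ with positive entropy. Its ergodic components for $f^n$ are equilibrium states of $S_n\varphi$ with positive entropy, and $f^n$ is transitive. So $\mu$ is ergodic for every $f^n$. By Sarig's theorem \cite{sarig}, $(f,\mu)$ is the product of a Bernoulli scheme and a finite rotation, and the rotation must be trivial.

For (2), $\supp\nu$ is a transitive set. If it had positive $\mu$-measure, it would carry $\mu$ by ergodicity, contrary to Theorem \ref{main}.
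\end{proof}

\end{document}
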